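\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amssymb,latexsym}

\newcommand{\V}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sup}{\mathsf{S}}
\newcommand{\way}{\mathord{\Downarrow}}
\newcommand{\wlim}{\lim\nolimits_\phi}
\newcommand{\QDOM}{(J,\V)\text{-}\mathbf{Dom}}
\newcommand{\modto}{\mathrel{\longrightarrow\hspace*{-2.8ex}{\circ}\hspace*{1.2ex}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the Hofmann--Waszkiewicz extension of Lawson duality to quantale-enriched categories, for an arbitrary class of limit weights. The way-below module of a domain factors through its dual, and a one-line argument shows that flatness can be carried back and forth along the two factors. The rest of the proof is composition of modules.
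\end{abstract}

\title{A short proof of the duality of quantale-enriched domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lawson \cite{law79} showed that a continuous dcpo can be recovered from its poset of Scott-open filters, and that this construction is a self-duality. Hofmann and Waszkiewicz \cite{hw12}, building on their theory of approximation \cite{hw11}, extended the result to categories enriched in a quantale $\V$. Ideals are replaced by the class $J$ of modules that are flat for a given class of limit weights, and open filters by open modules. Their Duality Theorem says that the $J$-cocomplete, $J$-continuous, open module determined $\V$-categories form a self-dual category. Most of its proof, the only one we know in this generality, consists of three separate calculations with nested suprema and infima (Lemmata 3.1, 3.2 and 3.5 of the arXiv version), each showing that a certain module is flat.

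The aim of this note is to prove the theorem without those calculations. Let $FX$ be the $\V$-category of open modules on $X$. That $X$ is open module determined says that its way-below module is a composite
\[
X\stackrel{d}{\modto}(FX)^\op\stackrel{e}{\modto}X,
\]
where $e$ is evaluation. Both $e\cdot d$ and $d\cdot e$ lie below the identity, and $e\cdot d\cdot e=e$. Lemma~\ref{lem:transfer}, whose proof is a single line, transports flatness along such a pair of modules. Composition with $d$ and $e$ then yields both the adjunction that makes $FX$ continuous and the isomorphism $X\cong FFX$. We need neither the interpolation property, nor the way-below module of a free $J$-cocompletion, nor monadicity, all of which enter the original argument. Only elementary facts about $\V$-categories and modules are assumed.

The theorem and the notions in it are those of \cite{hw12}, as are the formulas for the way-below module of $FX$ and for the inverse of $X\to FFX$. Treating approximation as an idempotent relation or module goes back to \cite{vic93,RW94,stu07}. For posets, Abbadini and Jung \cite{AJ} and Marqu\`es \cite{mar26} explain Lawson duality through a symmetric relation between a domain and its dual; our $e$ and $d$ are enriched forms of the two mixed order relations in the intermediate structure used in \cite{mar26}. The closest relative of Lemma~\ref{lem:transfer} that we know is \cite[Lemma~2.7]{LT22}, by which left Kan extension along a fully faithful functor preserves and reflects flatness. What we add is the form of the lemma for a pair of modules, and the reduction of the enriched duality to it.

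\section{Preliminaries}

\subsection{Quantales and $\V$-categories}
Let $\V=(Q,\leqslant,\otimes,\unit)$ be a commutative unital quantale, and write $\V(u,-)$ for the right adjoint of $u\otimes-$. (In \cite{hw12} the unit is also the top element; we shall not use this.) A \emph{$\V$-category} is a set $X$ with values $X(x,y)\in Q$ such that $\unit\leqslant X(x,x)$ and $X(x,y)\otimes X(y,z)\leqslant X(x,z)$. A \emph{$\V$-functor} $f\colon X\to Y$ is a map with $X(x,y)\leqslant Y(fx,fy)$. We put $x\leqslant y$ if $\unit\leqslant X(x,y)$, and take all $\V$-categories to be \emph{separated}, meaning that this preorder is antisymmetric (see Remark~\ref{rem:sep}). For $\V$-functors $f\colon X\to Y$ and $g\colon Y\to X$, the adjunction $f\dashv g$ means $Y(fx,y)=X(x,gy)$ for all $x,y$; equivalently, $1\leqslant gf$ and $fg\leqslant 1$.

The $\V$-functors $X\to\V$ form a $\V$-category $\V^X$ with structure
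\[
[\alpha,\beta]=\bigwedge_{x\in X}\V(\alpha(x),\beta(x)),
\]
and we write $\widehat X=\V^{X^\op}$. Each $x\in X$ gives $x^*=X(-,x)\in\widehat X$ and $\lambda x=X(x,-)\in\V^X$.

\subsection{$\V$-modules}
A \emph{module} $r\colon X\modto Y$ is a map $X\times Y\to Q$ with $X(x',x)\otimes r(x,y)\otimes Y(y,y')\leqslant r(x',y')$. Its composite with $s\colon Y\modto Z$ is
\[
(s\cdot r)(x,z)=\bigvee_{y\in Y}r(x,y)\otimes s(y,z).
\]
Composition is associative and monotone, and the structure of $X$, again written $X$, is the identity on $X$. The transpose $r^\op\colon Y^\op\modto X^\op$ is given by $r^\op(y,x)=r(x,y)$, and $(s\cdot r)^\op=r^\op\cdot s^\op$.

With $1$ the one-point $\V$-category, the elements of $\V^X$ are the modules $1\modto X$ and those of $\widehat X$ are the modules $X\modto 1$. Every $r\colon X\modto Y$ induces $\V$-functors $r\cdot-\colon\V^X\to\V^Y$ and $-\cdot r\colon\widehat Y\to\widehat X$. The Yoneda Lemma gives $x^*\cdot\alpha=\alpha(x)=[\lambda x,\alpha]$ for $\alpha\in\V^X$.

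\subsection{Flat modules and $J$-cocompleteness}
Given a weight $\phi\colon 1\modto I$ and a $\V$-functor $h\colon I\to\V^X$, $i\mapsto h_i$, the weighted limit is computed pointwise:
\[
(\wlim h)(x)=\bigwedge_{i\in I}\V(\phi(i),h_i(x)).
\]
It is monotone in $h$. For $r\colon X\modto Y$ write $r\cdot h$ for the diagram $i\mapsto r\cdot h_i$. From $\phi(i)\otimes\wlim h\leqslant h_i$ we get $\phi(i)\otimes(r\cdot\wlim h)\leqslant r\cdot h_i$, and so
\begin{equation}\label{eq:lax}
r\cdot\wlim h\leqslant\wlim(r\cdot h).
\end{equation}

Fix any class $\Phi$ of weights. A module $\psi\colon X\modto 1$ is \emph{flat} (for $\Phi$) if $\psi\cdot-\colon\V^X\to\V$ preserves $\Phi$-weighted limits, that is, if \eqref{eq:lax} is an equality for $r=\psi$, all $\phi\in\Phi$ and all $h$. Let $J$ be the class of these modules, and $JX\subseteq\widehat X$ the $\V$-category of those with domain $X$. It contains every $x^*$. We call $\alpha\colon 1\modto X$ \emph{flat} if $\alpha^\op\in J(X^\op)$, that is, if $-\cdot\alpha\colon\widehat X\to\V$ preserves $\Phi$-weighted limits.

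We say that $X$ is \emph{$J$-cocomplete} if every $\psi\in JX$ has a \emph{supremum} $\Sup\psi\in X$, defined by $X(\Sup\psi,x)=[\psi,x^*]$ for all $x$. Then $\Sup\colon JX\to X$ is a $\V$-functor and $\Sup(x^*)=x$. A $\V$-functor $\alpha\colon X\to\V$ is \emph{$J$-cocontinuous} if $\alpha(\Sup\psi)=\psi\cdot\alpha$ for all $\psi\in JX$. These conditions are equivalent to the existence and preservation of all $J$-weighted colimits. Indeed, the colimit of $h\colon I\to X$ weighted by $\psi\in JI$ is the supremum of $\bigvee_i\psi(i)\otimes X(-,h_i)$, and this module is flat because it sends $\alpha\in\V^X$ to $\psi\cdot(\alpha\circ h)$.

\subsection{$J$-continuity}
A $J$-cocomplete $X$ is \emph{$J$-continuous} if $\Sup$ has a left adjoint. This adjoint has the form $x\mapsto\way_X(-,x)=x^*\cdot\way_X$ for a module $\way_X\colon X\modto X$, the \emph{way-below module}. Thus $x^*\cdot\way_X$ is flat, and $[x^*\cdot\way_X,\psi]=X(x,\Sup\psi)$ for all $\psi\in JX$. We record that
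\begin{equation}\label{eq:way}
\way_X\leqslant X,\qquad \Sup(x^*\cdot\way_X)=x,\qquad \way_X\cdot\alpha=\alpha\quad\text{for $J$-cocontinuous $\alpha\in\V^X$}.
\end{equation}
The first formula is obtained by taking $\psi=x^*$. It gives $\Sup(x^*\cdot\way_X)\leqslant x$, and taking $\psi=x^*\cdot\way_X$ gives the reverse inequality. Applying $\alpha$ to the second formula gives the third.

\subsection{Open modules}
Let $X$ be $J$-cocomplete. An \emph{open module} on $X$ is a flat and $J$-cocontinuous $\alpha\in\V^X$. The open modules form a full sub-$\V$-category $FX$ of $\V^X$. The following lemma is standard (compare \cite[Proposition~5.4]{KS05}).

\begin{lemma}\label{lem:sup}
$FX$ is $J$-cocomplete, and the supremum of $\theta\in J(FX)$ is $\gamma=\bigvee_{\beta\in FX}\theta(\beta)\otimes\beta$.
\end{lemma}

\begin{proof}
For $\psi\in\widehat X$ we have $\psi\cdot\gamma=\bigvee_\beta\theta(\beta)\otimes(\psi\cdot\beta)$. So $-\cdot\gamma$ is the $\V$-functor $\widehat X\to\V^{FX}$, $\psi\mapsto(\beta\mapsto\psi\cdot\beta)$, followed by $\theta\cdot-$. Both preserve $\Phi$-weighted limits, the first because every $\beta$ is flat. Hence $\gamma$ is flat. If $\psi\in JX$, then $\psi\cdot\beta=\beta(\Sup\psi)$ for every $\beta$, whence $\psi\cdot\gamma=\gamma(\Sup\psi)$. Thus $\gamma\in FX$. Finally, $[\gamma,\alpha]=\bigwedge_\beta\V(\theta(\beta),[\beta,\alpha])=[\theta,\alpha^*]$ for all $\alpha\in FX$.
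\end{proof}

\begin{definition}[\cite{hw12}]
A $J$-continuous $X$ is \emph{open module determined} if
\begin{equation}\label{eq:omd}
\way_X(x,y)=\bigvee_{\alpha\in FX}[\alpha,\lambda x]\otimes\alpha(y)\qquad(x,y\in X).
\end{equation}
The objects of $\QDOM$ are the $J$-cocomplete, $J$-continuous, open module determined $\V$-categories. Its morphisms are the $\V$-functors $f\colon X\to Y$ that \emph{reflect open modules}: $\alpha\circ f\in FX$ whenever $\alpha\in FY$.
\end{definition}

\section{The duality}

We begin with the lemma that carries flatness from one $\V$-category to another.

\begin{lemma}\label{lem:transfer}
Let $r\colon X\modto Y$ and $s\colon Y\modto X$ be modules with $r\cdot s\leqslant Y$.
\begin{enumerate}
\item[(a)] If $\psi\colon X\modto 1$ is flat and $\psi\cdot s\cdot r=\psi$, then $\psi\cdot s$ is flat.
\item[(b)] If $\alpha\colon 1\modto X$ is flat and $s\cdot r\cdot\alpha=\alpha$, then $r\cdot\alpha$ is flat.
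\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi\colon 1\modto I$ be in $\Phi$ and let $h\colon I\to\V^Y$ be a $\V$-functor. Then
\[
\wlim(\psi\cdot s\cdot h)
=\psi\cdot\wlim(s\cdot h)
=\psi\cdot s\cdot r\cdot\wlim(s\cdot h)
\leqslant\psi\cdot s\cdot\wlim(r\cdot s\cdot h)
\leqslant\psi\cdot s\cdot\wlim h,
\]
using in turn the flatness of $\psi$, the equation for $\psi$, \eqref{eq:lax}, and $r\cdot s\leqslant Y$. The reverse inequality is \eqref{eq:lax}. Part (b) is (a) for $\alpha^\op$, with $(s^\op,r^\op)$ in place of $(r,s)$.
\end{proof}

Now fix an object $X$ of $\QDOM$, put $K=(FX)^\op$, and define modules
\[
e\colon K\modto X,\quad e(\alpha,x)=\alpha(x),
\qquad\qquad
d\colon X\modto K,\quad d(x,\alpha)=[\alpha,\lambda x].
\]
They satisfy
\begin{equation}\label{eq:key}
e\cdot d=\way_X\leqslant X,\qquad d\cdot e\leqslant K,\qquad e\cdot d\cdot\alpha=\alpha\quad(\alpha\in FX).
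\end{equation}
The first and third follow from \eqref{eq:omd} and \eqref{eq:way}. The second holds because $d(x,\beta)\otimes e(\alpha,x)=[\beta,\lambda x]\otimes[\lambda x,\alpha]\leqslant[\beta,\alpha]$. Since $e(\alpha,-)=\alpha$, the third can also be written $e\cdot d\cdot e=e$.

We transpose all modules on $FX$ into modules on $K$. Then $J(FX)$ consists of the flat modules $\theta\colon 1\modto K$, and Lemma~\ref{lem:sup} reads
\[
\Sup\theta=e\cdot\theta.
\]
Accordingly, $FFX$ consists of the flat modules $\A\colon K\modto 1$ such that $\A(e\cdot\theta)=\A\cdot\theta$ for all $\theta\in J(FX)$.

\begin{lemma}\label{lem:cont}
$FX$ is $J$-continuous, with $\way_{FX}(-,\alpha)=d\cdot\alpha$.
\end{lemma}

\begin{proof}
By \eqref{eq:key} and Lemma~\ref{lem:transfer}(b) with $(r,s)=(d,e)$, the module $d\cdot\alpha$ is flat for every $\alpha\in FX$. So $d\cdot-$ is a $\V$-functor $FX\to J(FX)$. It is left adjoint to $\Sup=e\cdot-$, because $e\cdot d\cdot\alpha=\alpha$ and $d\cdot e\cdot\theta\leqslant\theta$.
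\end{proof}

For $x\in X$ let $\ev_x=x^*\cdot e\colon K\modto 1$, so that $\ev_x(\alpha)=\alpha(x)$.

\begin{lemma}\label{lem:iso}
The assignment $x\mapsto\ev_x$ is an isomorphism of $\V$-categories $\eta_X\colon X\to FFX$, with inverse $\eps_X(\A)=\Sup(\A\cdot d)$.
\end{lemma}

\begin{proof}
The module $\psi=x^*\cdot\way_X=\ev_x\cdot d$ is flat. From $e\cdot d\cdot e=e$ we get $\psi\cdot e=\ev_x$, hence $\psi\cdot e\cdot d=\psi$. So $\ev_x$ is flat, by Lemma~\ref{lem:transfer}(a) with $(r,s)=(d,e)$. Also $\ev_x(e\cdot\theta)=x^*\cdot e\cdot\theta=\ev_x\cdot\theta$ for $\theta\in J(FX)$. Thus $\ev_x\in FFX$.

Conversely, let $\A\in FFX$. For $\alpha\in FX$ we have $d\cdot\alpha\in J(FX)$, and therefore
\[
\A(\alpha)=\A(e\cdot d\cdot\alpha)=\A\cdot d\cdot\alpha.
\]
This says $\A=\A\cdot d\cdot e$. So $\A\cdot d$ is flat, by Lemma~\ref{lem:transfer}(a) with $(r,s)=(e,d)$.

Hence $\eta_X$ and $\eps_X$ are well defined, and both are composites of $\V$-functors. They are mutually inverse, since
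\[
\eps_X(\ev_x)=\Sup(x^*\cdot\way_X)=x
\qquad\text{and}\qquad
\alpha(\eps_X\A)=\A\cdot d\cdot\alpha=\A(\alpha)\quad(\alpha\in FX),
\]
by \eqref{eq:way} and the $J$-cocontinuity of $\alpha$.
\end{proof}

\begin{lemma}\label{lem:omd}
$FX$ is open module determined.
\end{lemma}

\begin{proof}
Let $\alpha,\beta\in FX$. By Lemma~\ref{lem:iso} we have $[\ev_x,\ev_y]=X(x,y)$. As $\lambda\beta=[\beta,-]$, it follows that
\[
[\ev_x,\lambda\beta]
=\bigwedge_{\gamma\in FX}\bigwedge_{y\in X}\V(\gamma(x)\otimes\beta(y),\gamma(y))
=\bigwedge_{y\in X}\V(\beta(y),[\ev_x,\ev_y])
=d(x,\beta).
\]
Since $\eta_X$ is onto,
\[
\bigvee_{\A\in FFX}[\A,\lambda\beta]\otimes\A(\alpha)
=\bigvee_{x\in X}d(x,\beta)\otimes\alpha(x)
=(d\cdot\alpha)(\beta)=\way_{FX}(\beta,\alpha).\qedhere
\]
\end{proof}

\begin{theorem}[The Duality Theorem of \cite{hw12}]\label{thm:duality}
For every class $\Phi$ of weights, the category $\QDOM$ is self-dual. More precisely, $X\mapsto FX$ and $f\mapsto Ff=-\circ f$ define a contravariant endofunctor of $\QDOM$, and $\eta\colon 1\to FF$ is a natural isomorphism.
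\end{theorem}

\begin{proof}
By Lemmata~\ref{lem:sup}, \ref{lem:cont} and \ref{lem:omd}, $F$ sends objects to objects. For a morphism $f\colon X\to Y$, the map $Ff\colon FY\to FX$ is a $\V$-functor, and
\[
\ev_x\circ Ff=\ev_{f(x)}\qquad(x\in X).
\]
By Lemma~\ref{lem:iso}, every open module on $FX$ is some $\ev_x$, and $\ev_{f(x)}$ is open. So $Ff$ reflects open modules. Clearly $F$ preserves identities and reverses composites, and the displayed equation says that $FFf\circ\eta_X=\eta_Y\circ f$. Finally, $\eta_X$ and $\eps_X$ reflect open modules, as does any isomorphism of $\V$-categories.
\end{proof}

\begin{remark}\label{rem:sep}
Since $FFX$ is always separated, separation is implicit in the isomorphism $X\cong FFX$ of \cite{hw12}. Without it, suprema are determined only up to equivalence. The same proof then shows that $\eta_X$ is an equivalence of $\V$-categories, and the theorem holds once equivalent $\V$-functors are identified.
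\end{remark}

\section{Examples of the duality}

\subsection{Lawson duality}
Let $\V=\two$ and let $\Phi$ consist of the weights for finite meets. Then $JX$ is the poset of ideals of $X$, the $J$-continuous posets are the continuous dcpos, and $FX$ is the poset of Scott-open filters. Condition \eqref{eq:omd} holds in every continuous dcpo \cite[Proposition~2.2]{law79}, so Theorem~\ref{thm:duality} is Lawson's theorem. Here $e(\alpha,x)$ means $x\in\alpha$, and $d(x,\alpha)$ means $\alpha\subseteq{\uparrow}x$. Lemma~\ref{lem:transfer} plays the part of a familiar fact: if two subsets of a poset are cofinal in each other and one is directed, then so is the other. For instance, the open filters containing $x$ and the sets ${\uparrow}y$ with $y\ll x$ are cofinal in each other under reverse inclusion, which is why $\ev_x$ is a filter.

\subsection{Two classes of weights}
The proof does not require the same weights on both sides. Let $J$ and $J'$ be the classes of flat modules for $\Phi$ and $\Phi'$. For a $J$-continuous $X$, let the open modules be the $J$-cocontinuous members of $J'(X^\op)$, and let $\mathbf{Dom}(J,J')$ be the resulting analogue of $\QDOM$. Lemmata~\ref{lem:sup} and \ref{lem:cont}, with Lemma~\ref{lem:transfer} applied to $\Phi'$, show that $FX$ is $J'$-cocomplete and $J'$-continuous. Lemma~\ref{lem:iso}, with Lemma~\ref{lem:transfer} applied to $\Phi$, identifies $X$ with the $J'$-cocontinuous members of $JK$. The remaining steps are unchanged, and so
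\[
\mathbf{Dom}(J,J')^\op\simeq\mathbf{Dom}(J',J).
\]
For $\V=\two$ and weights given by meets indexed by two ladders of sets, this is the basic duality of Marqu\`es \cite[Section~2]{mar26}.

\end{document}
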